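\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Bethe ansatz and universal current fluctuations for the TASEP with
particle-dependent hopping rates and arbitrary passing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the totally asymmetric exclusion process with particle-dependent
hopping rates when neighbouring particles may pass each other according to an
arbitrary rule. On $\mathbb Z$ we extend the determinants of R\'akos and
Sch\"utz to this setting. On a ring of $L$ sites we find the joint cumulant
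generating function of the currents along an explicit curve, and a sum rule for
the velocities. Both are independent of the passing rule. For all bounded
passing rates, above the jamming density, we deduce that a weighted current has
a diffusion constant of the Kardar--Parisi--Zhang order $L^{-1/2}$, and that its
large deviations in an explicit intrinsic time are given by the
Derrida--Lebowitz function. Neither integrability nor knowledge of the
stationary state is needed.
\end{abstract}

\section{Introduction}

In the totally asymmetric simple exclusion process (TASEP) with
particle-dependent hopping rates, particle $a$ moves one site to the right at
its own rate $v_a$ whenever that site is vacant. Fast particles therefore queue
behind slow ones. Here we add passing: two particles on neighbouring sites may
exchange places. The rule that decides when they do so is arbitrary. It may
depend on the two particles, on their position, on the rest of the
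configuration and, for our exact identities, on the whole past.

Without passing the model is well understood. Its stationary states and its
jamming transition at a critical density $\rho^*$ were found in
\cite{BFL,KF,Evans}. R\'akos and Sch\"utz \cite{RS}, extending \cite{Schuetz},
expressed the conditional probabilities on $\mathbb Z$ and the current
distribution as determinants. Other work has given a combinatorial derivation
\cite{DW}, Fredholm determinants for multi-point distributions
\cite{BF,BLSZ,MR}, Tracy--Widom limits \cite{BBP,ElK} and a determinant solution
on a ring \cite{PP}. The paper \cite{RS} ends with three questions, on
universality under disorder, on periodic boundary conditions, and on integrable
models with passing.

With passing, most exact results require tuned rates or only two species
\cite{Kar,DE,Cantini,Lee,CGHSU}. An exception, and the work closest to ours, is
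that of Maga and T\'oth \cite{MT}. They show that the law of the time which a
finite group of fast particles needs to cross a group of slow ones is not
affected by overtaking inside the groups, at arbitrary pair rates. The mechanism
is Weber's interchangeability of exponential servers \cite{Weber}, in the last
passage form of \cite{BEMSS}. Their theorem concerns the last particle of a
finite group. A ring has no last particle, and there passing does change the
currents.

On a ring the signatures of the Kardar--Parisi--Zhang (KPZ) class are a
diffusion constant of order $L^{-1/2}$ \cite{DEM} and the large deviation
function of Derrida and Lebowitz \cite{DL,DA}. Both were computed for identical
particles and are expected to be universal. Our main result,
Theorem~\ref{thm:univ}, establishes them for particle-dependent hopping rates
and every Markovian passing rule with bounded rates. Such a system can have any
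number of conservation laws, and in general even its stationary state is
unknown. We know of no published result of this kind for general passing rates.

We first show that the Bethe functions of the model without passing solve the
backward master equation for every passing rule. On $\mathbb Z$ this gives a
short extension of the determinants of \cite{RS} (Theorem~\ref{thm:line}). On
the ring it gives an exact one-parameter family of generating functions
(Theorem~\ref{thm:ring}). Convexity then turns this partial information into the
universality theorem.

\section{Solutions of the master equation}

We begin with $N$ particles on $\mathbb Z$, with labels $a=1,\dots,N$ and rates
$v_a>0$. The \emph{rank} of a particle is its number counted from the left. Let
$x_k$ be the position and $w_k$ the rate of the particle of rank $k$. The hops
are generated by
\begin{equation}
\Omega F(\bx,\bw)=\sum_{k=1}^N w_k(1-\delta_{x_k+1,x_{k+1}})
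\bigl[F(\bx+\mathbf e_k,\bw)-F(\bx,\bw)\bigr],
\end{equation}
where $x_{N+1}=\infty$. An \emph{exchange} of ranks $k,k+1$ is possible only if
$x_{k+1}=x_k+1$. It leaves $\bx$ unchanged and transposes $w_k$ and $w_{k+1}$.

A \emph{passing rule} is any prescription that makes finitely many exchanges in
bounded time and does not anticipate the hops. Precisely, in a filtration to
which the process is adapted, particle $a$ hops with intensity $v_a$ when the
site ahead of it is empty. The number of hops is dominated by a Poisson process,
so Dynkin's formula gives the following principle, on $\mathbb Z$ as well as on
a ring.

\begin{quote}
(M) Let $F$ be a function of the state and of time which solves
$(\partial_t+\Omega)F=0$, is unchanged by the exchanges that the rule can make,
and grows at most exponentially with the number of hops. Then $F$, evaluated
along the process, is a martingale.
\end{quote}

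For nonzero $z_1,\dots,z_N$ and all $\bx\in\mathbb Z^N$ we put
\begin{equation}\label{psi}
p_k(z)=z^{x_k-k}\prod_{l<k}(z-w_l),\qquad
\psi(\bx,\bw)=\prod_{k=1}^N w_k^{k-x_k}\,
\frac{\det[p_k(z_j)]_{j,k}}{\det[z_j^{k-1}]_{j,k}} .
\end{equation}
This is the backward counterpart of the Bethe function of \cite{RS}. It is a
symmetric Laurent polynomial in the $z_j$. One obtains
$w_k\psi(\bx+\mathbf e_k,\bw)$ from $\psi(\bx,\bw)$ by replacing $p_k(z)$ with
$zp_k(z)$. Summing over $k$ multiplies every term of the determinant by
$\sum_jz_j$. Hence
\begin{equation}\label{free}
\sum_{k}w_k\bigl[\psi(\bx+\mathbf e_k,\bw)-\psi(\bx,\bw)\bigr]=E\psi(\bx,\bw),
\qquad E=\sum_{j}(z_j-v_j).
\end{equation}

Now let $x_{k+1}=x_k+1$, so that $p_{k+1}=(z-w_k)p_k$. This has two
consequences. First, the $k$th term of (\ref{free}) is a determinant with two
equal columns. The blocked hops therefore drop out, and $\Omega\psi=E\psi$.
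Second, transposing $w_k$ and $w_{k+1}$ does not change the prefactor in
(\ref{psi}), and its only effect on the matrix is
\begin{equation}\label{colop}
p_{k+1}\to p_{k+1}+(w_k-w_{k+1})p_k .
\end{equation}
So \emph{$\psi$ is unchanged by every exchange}.

We turn to a ring of $L$ sites with $2\le N<L$. Put $M=L-N$ and
\begin{equation}
P(z)=z^M\prod_{a=1}^N(v_a-z).
\end{equation}
As for identical particles \cite{GS,DL}, the Bethe equations reduce to one
polynomial equation. For a constant $B$, let $z_1,\dots,z_N$ be $N$ of the roots
of $P+B$, and let $\zeta_1,\dots,\zeta_M$ be the others:
\begin{equation}\label{bethe}
P(z)+B=\prod_j(z_j-z)\prod_m(z-\zeta_m).
\end{equation}
Let $\bx'=(x_2,\dots,x_N,x_1+L)$ and $\bw'=(w_2,\dots,w_N,w_1)$, and let $a$ be
the label of the first particle. We claim that
\begin{equation}\label{twist}
\psi(\bx',\bw')=e^{\gamma_a}\psi(\bx,\bw),\qquad
e^{\gamma_a}=\prod_j\frac{z_j}{v_j}\prod_m\Bigl(1-\frac{\zeta_m}{v_a}\Bigr).
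\end{equation}
By continuity we may assume that $B\ne0$ and that the roots are distinct. The
new columns are
\[
p'_k=\frac{z}{z-v_a}\,p_{k+1}\quad(k<N),\qquad
p'_N=\frac{z}{z-v_a}\,(-1)^NP(z)\,p_1 .
\]
Since $P(z_j)=-B$, the determinant is multiplied by $B\prod_jz_j/(z_j-v_a)$. The
prefactor is multiplied by $v_a^{-M}\prod_jv_j^{-1}$. Setting $z=v_a$ in
(\ref{bethe}) now gives (\ref{twist}). The important point is that $\gamma_a$
does not depend on the order of the other particles.

Let $\eta$ be the labelled configuration on the ring, and let $J_a(t)$ be the
net number of crossings of the bond $(L,1)$ by particle $a$. Define
\begin{equation}\label{F}
\Psi(\eta)=\psi(\bx,\bw)\quad(1\le x_1<\dots<x_N\le L),\qquad
F(\eta,J)=\Psi(\eta)e^{\gamma\cdot J}.
\end{equation}
By (\ref{twist}), the same formula for $F$ holds if the ring is cut at any other
bond and the winding numbers $J_a$ are adjusted accordingly. Every pair of
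neighbours can thus be moved away from the cut, where the two consequences above
apply to it. We conclude that
\begin{equation}\label{eigen}
\Omega F=EF,\qquad\text{and $F$ is unchanged by every exchange.}
\end{equation}

\section{Conditional probability}

On $\mathbb Z$, fix integers $\xi_1<\dots<\xi_N$, put
$q_l(z)=z^{l-\xi_l}\prod_{i\le l}(z-w_i)^{-1}$ and define
\begin{equation}\label{D}
D(\bx,\bw;t)=\prod_{k=1}^N\bigl(e^{-tw_k}w_k^{\xi_k-x_k}\bigr)\,
\det\Bigl[\oint\frac{dz}{2\pi i}\,e^{tz}p_k(z)q_l(z)\Bigr]_{k,l}.
\end{equation}
The contour encloses $0$ and all the rates.

\begin{thm}\label{thm:line}
{\em (Conditional probability)}
Let $S\subset\{1,\dots,N-1\}$, and consider any passing rule that exchanges
ranks $k,k+1$ only for $k\in S$. If $\xi_{k+1}=\xi_k+1$ for all $k\in S$, then
the process started from $(\bx,\bw)$ satisfies
\[
\Prob\bigl(x_1(t)\ge\xi_1,\dots,x_N(t)\ge\xi_N\bigr)=D(\bx,\bw;t).
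\]
\end{thm}

\begin{remark}
The set $S$ divides the ranks into platoons with free passing inside. The
theorem gives the joint law of the rear ends of all platoons. For $S=\emptyset$,
after the substitution $z\to1/z$, it is the corollary of \cite{RS}, which
determines the conditional probabilities. For a single packed platoon it says
that the current distribution $Q_N(x,t)$ of \cite{RS} holds for every passing
rule. With constant pair rates this last invariance is due to \cite{MT}.
\end{remark}

\begin{proof}
Give column $l$ of (\ref{D}) its own integration variable $z_l$. This writes $D$
as a superposition of the functions $e^{Et}\psi$ with coefficients independent
of $\bx$ and $t$. Hence $\partial_tD=\Omega D$.

Consider an exchange of ranks $k,k+1$ with $k\in S$. The prefactor is unchanged
and the rows undergo (\ref{colop}). Since $q_k=(z-w_{k+1})q_{k+1}$, the columns
undergo $q_k\to q_k+(w_{k+1}-w_k)q_{k+1}$. So $D$ is unchanged.

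Now take $t=0$. If $x_m<\xi_m$ for some $m$, then $p_kq_l=O(z^{-2})$ at infinity
for $k\le m\le l$. These entries vanish, and so does the determinant. If
$x_k\ge\xi_k$ for all $k$, then $p_kq_l$ is a polynomial for $k>l$. The matrix
is triangular with diagonal entries $w_k^{x_k-\xi_k}$, and $D=1$. The theorem
follows by applying (M) to $D(\bx(s),\bw(s);t-s)$, $0\le s\le t$.
\end{proof}

\section{Current distribution on the ring}

We now select roots for which $\Psi$ is positive. Let $v_{\min}=\min_av_a$. The
function
\[
f(z)=\frac1L\Bigl(M\ln z+\sum_a\ln(v_a-z)\Bigr),
\]
with principal logarithms, is strictly concave on $(0,v_{\min})$. Its maximum
point $z_*$ and its curvature $\sigma^2=-f''(z_*)$ are given by
\begin{equation}\label{zstar}
\frac1L\sum_a\frac{v_a}{v_a-z_*}=1,\qquad
\sigma^2=\frac1L\Bigl(\frac M{z_*^2}+\sum_a\frac1{(v_a-z_*)^2}\Bigr).
\end{equation}
Put $P_*=P(z_*)$. Let $Z(y)=z_*+y/\sigma+\cdots$ be the analytic solution of
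$f(Z(y))=f(z_*)-y^2/2$ near $y=0$.

The curve $z(u)=Z(iu)$ continues to all $u>0$ within the upper half-plane.
Indeed $f'$ has only real zeros, and on the real axis the boundary value of
$\im f$ vanishes only on $(0,v_{\min})$, where $f\le f(z_*)$. With
$z(-u)=\overline{z(u)}$ we obtain an infinite contour $\Gamma$ on which
\[
P(z(u))=P_*e^{Lu^2/2}.
\]
It has $0$ on its left and all the $v_a$ on its right.

Write $B=bP_*$. For $b>-1$ no root of $P+B$ lies on $\Gamma$, so exactly $N$
roots lie to its right, as they do for $b=0$. Taking these as $z_1,\dots,z_N$
defines \emph{sheet I}. For $-1<b<0$ there are two roots $z_-<z_*<z_+$ in
$(0,v_{\min})$. Choosing $z_-$ in place of $z_+$ defines \emph{sheet II}, as in
\cite{DA}. The sheets join at $b=-1$, where $z_\pm=z_*$, and form one continuous
path.

Let $\mathcal U$ be the real linear span of $1$, $1/z$ and the functions
$\phi_a$ below. We encode the currents in an element $g_t$ of $\mathcal U$:
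\begin{equation}
\phi_a(z)=\frac1z+\frac1{v_a-z},\qquad g_t(z)=\sum_aJ_a(t)\phi_a(z)-t .
\end{equation}
Each point of the path defines a linear functional on $\mathcal U$,
\begin{equation}\label{Phi}
\Phi[g]=\int_\Gamma\frac{dz}{2\pi i}\,g(z)\ln\Bigl(1+\frac{bP_*}{P(z)}\Bigr)
-\int_{z_-}^{z_+}g(z)\,dz ,
\end{equation}
where the last term is present only on sheet II.

\begin{thm}\label{thm:ring}
{\em (Generating function)}
At every point of the path $\Psi>0$, $E=\Phi[1]$ and $\gamma_a=\Phi[\phi_a]$.
For every passing rule, every initial configuration $\eta_0$ and all $t\ge0$,
\begin{equation}\label{exact}
\bigl\langle\Psi(\eta_t)\,e^{\Phi[g_t]}\bigr\rangle=\Psi(\eta_0).
\end{equation}
In particular
$\lim_{t\to\infty}t^{-1}\ln\langle e^{\gamma\cdot J(t)}\rangle=E$, whatever the
rule.
\end{thm}

\begin{proof}
The set $\{z_j\}$ is closed under complex conjugation, so $\Psi$ and
$e^{\gamma_a}$ are real. At $b=0$ we have $z_j=v_j$ and $\zeta_m=0$, so
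$E=\gamma_a=0$. There $\Psi\equiv1$, because for distinct rates the matrix
$[p_k(w_j)]$ is triangular, and equal rates follow by continuity. The factor
$e^{\gamma_a}$ never vanishes along the path and hence stays positive.

The part of the path where $\Psi>0$ is open. At a limit point of it
$\Psi\ge0$. If $\Psi(\eta)=0$ there, then (\ref{eigen}) forces $\Psi$ to vanish
on all configurations that can be reached from $\eta$ by hops. One of these has
$x_k=k$ for all $k$, and for it (\ref{psi}) gives $\Psi=1$. This contradiction
shows that $\Psi>0$ on the whole path.

A simple root $z$ of $P+B$ satisfies $dz/dB=-1/P'(z)$. On sheet I, closing
$\Gamma$ to the right or to the left therefore gives
\begin{gather*}
\frac{dE}{dB}=\int_\Gamma\frac{dz}{2\pi i}\frac1{P+B},\qquad
\frac d{dB}\sum_j\ln z_j=\int_\Gamma\frac{dz}{2\pi i}\frac1{z(P+B)},\\
\frac d{dB}\sum_m\ln\Bigl(1-\frac{\zeta_m}{v_a}\Bigr)
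=\int_\Gamma\frac{dz}{2\pi i}\frac1{(v_a-z)(P+B)},
\end{gather*}
for all but finitely many $B$. Integrating from $B=0$ yields $E=\Phi[1]$ and
$\gamma_a=\Phi[\phi_a]$. Interchanging $z_+$ and $z_-$ lowers $E$ by $z_+-z_-$
and $\gamma_a$ by $\int_{z_-}^{z_+}\phi_a\,dz$, which gives the formulas on
sheet II.

Finally, $F$ changes only at hops, and then by a bounded factor. Thus (M)
applies to $e^{-Et}F=\Psi(\eta_t)e^{\Phi[g_t]}$ and proves (\ref{exact}). The
limit follows because $\Psi$ takes finitely many positive values.
\end{proof}

We call a rule \emph{Markovian} if the exchange across the bond $(x,x+1)$ occurs
at a rate $r_x(\eta)$, which may be any function of $x$ and $\eta$. We use
$r_x(\eta)$ also for the rate of a hop across this bond, and write $\eta^x$ for
$\eta$ with the contents of $x$ and $x+1$ interchanged. The chain is always
restricted to one closed communicating class.

We recall some standard consequences of the Perron--Frobenius theorem. For any
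$\gamma\in\mathbb R^N$ the limit
$\Lambda(\gamma)=\lim t^{-1}\ln\langle e^{\gamma\cdot J(t)}\rangle$ is the top
eigenvalue of the generator in which each move carries the weight
$e^{\gamma\cdot\delta J}$, where $\delta J$ is the increment of $J$. It is convex
and analytic, and its derivatives at $0$ are the cumulants per unit time. With
the positive eigenvector $\chi$, the \emph{tilted chain} has the rates
\begin{equation}\label{doob}
\tilde r_x(\eta)=r_x(\eta)\,e^{\gamma\cdot\delta J}\,\frac{\chi(\eta^x)}{\chi(\eta)},
\qquad \sum_x\bigl(\tilde r_x(\eta)-r_x(\eta)\bigr)=\Lambda(\gamma).
\end{equation}
Its law up to time $t$ has the density
$e^{\gamma\cdot J(t)-\Lambda t}\chi(\eta_t)/\chi(\eta_0)$, and its stationary
currents are $j=\nabla\Lambda(\gamma)$.

For a real linear functional $\Xi$ on $\mathcal U$ we take
$\gamma_a=\Xi[\phi_a]$ and write
\[
\lambda(\Xi)=\lim_{t\to\infty}\frac1t\ln\bigl\langle e^{\Xi[g_t]}\bigr\rangle
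=\Lambda(\gamma)-\Xi[1],\qquad g^\Xi=\sum_aj_a\phi_a-1 .
\]
The derivative of $\lambda$ at $\Xi$ in the direction $\Xi'$ is $\Xi'[g^\Xi]$.
The function $g^0$ contains the stationary currents of the original chain.
Theorem~\ref{thm:ring} says that $\lambda(\Phi)=0$. Near $b=0$ on sheet I we
have $\Phi=b\mathcal R_1-\frac12b^2\mathcal R_2+\cdots$, where
\[
\mathcal R_n[g]=\int_\Gamma\frac{dz}{2\pi i}\,g\,\Bigl(\frac{P_*}{P}\Bigr)^n
=\Res_{z=0}\;g\,\Bigl(\frac{P_*}{P}\Bigr)^n .
\]

\begin{cor}
Let $h_m$ denote the complete symmetric polynomials, and put
\[
\ell_a=\frac{h_M(v_1^{-1},\dots,v_N^{-1},v_a^{-1})}{h_M(v_1^{-1},\dots,v_N^{-1})},
\qquad
V=\frac{h_{M-1}(v_1^{-1},\dots,v_N^{-1})}{h_M(v_1^{-1},\dots,v_N^{-1})}.
\]
For every passing rule the weighted current $Y_t=\sum_a\ell_aJ_a(t)$ satisfies
\begin{equation}\label{sumrule}
\lim_{t\to\infty}Y_t/t=V\qquad\text{almost surely.}
\end{equation}
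For a Markovian rule its diffusion constant is determined by the mean currents:
\begin{equation}\label{Delta}
\Delta=\lim_{t\to\infty}\frac{\Var Y_t}{t}
=\frac{\mathcal R_2[g^0]}{\mathcal R_1[1/z]^2}.
\end{equation}
\end{cor}

\begin{remark}
Without passing the gaps $n_a$ have the stationary weight $\prod_av_a^{-n_a}$
\cite{KF,Evans}. In that state $V$ is the common velocity and
$\ell_a=1+\langle n_a\rangle$ is the mean headway of particle $a$. So
(\ref{sumrule}) says that no passing rule can change the average of the
velocities taken with the weights $\ell_a/L$.
\end{remark}

\begin{proof}
Evaluating the residues gives $\ell_a=\mathcal R_1[\phi_a]/\mathcal R_1[1/z]$
and $V=\mathcal R_1[1]/\mathcal R_1[1/z]$. Hence
$\mathcal R_1[g_t]=\mathcal R_1[1/z](Y_t-Vt)$. Being a symmetric polynomial in
the roots to the right of $\Gamma$, $\Psi$ is analytic in $b$ near $0$.
Differentiating (\ref{eigen}) at $b=0$ shows that
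$\mathcal R_1[g_t]+\partial_b\Psi(\eta_t)$ is a martingale. Its jumps are
bounded and occur only at hops, so it is $o(t)$ almost surely. This is
(\ref{sumrule}). The coefficient of $b^2$ in $\lambda(\Phi)=0$ gives
$\lim t^{-1}\Var\mathcal R_1[g_t]=\mathcal R_2[g^0]$, which is (\ref{Delta}).
\end{proof}

\section{Current fluctuations on large rings}

We fix $\delta\in(0,1)$ and consider Markovian rules with
\begin{equation}\label{ass}
\delta\le z_*,\qquad z_*+\delta\le v_a\le1/\delta,\qquad r_x(\eta)\le1/\delta .
\end{equation}
Otherwise $N$, the rates and the rule may depend on $L$ in any way. By
(\ref{zstar}), the conditions on $z_*$ hold for some $\delta$ when there are
finitely many species with positive densities and total density below $1$. They
also hold almost surely, for large $L$, for independent random rates with
support in $[v_0,v_{\max}]$, $v_0>0$, if $N/L\to\rho\in(\rho^*,1)$. Here
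$\rho^*=\langle v/(v-v_0)\rangle^{-1}$ is the jamming density.

We call the rule \emph{balanced} if, whenever particles $a$ and $a'$ occupy the
sites $x$ and $x+1$,
\begin{equation}\label{bal}
r_x(\eta)-r_x(\eta^x)=v_a-v_{a'},\qquad r_x(\eta)+r_x(\eta^x)\ge\delta .
\end{equation}
Examples are Karimipour's rates $(v_a-v_{a'})_+$ \cite{Kar} plus an arbitrary
term $s_x(\eta)=s_x(\eta^x)\ge\delta$.

Define two linear functionals by
\begin{equation}\label{HT}
H[g]=g(z_*),\qquad
T[g]=\frac\sigma2\,\frac{d^2}{dy^2}\Bigl(g(Z(y))Z'(y)\Bigr)\Big|_{y=0}.
\end{equation}
They give a centred current $H_t$ and an \emph{intrinsic time} $T_t$,
\[
H_t=H[g_t]=\sum_a\frac{v_aJ_a(t)}{z_*(v_a-z_*)}-t,\qquad T_t=T[g_t].
\]
Both are linear combinations of $t$ and the $J_a(t)$ whose coefficients do not
depend on the rule. Put $\vartheta_\tau=\inf\{t:T_t\ge\tau\}$ and
$\eps=1/(\sigma\sqrt{2\pi L})$.

The Derrida--Lebowitz function $G(\alpha)$ \cite{DL,DA} is defined along our
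path by
\begin{equation}\label{G}
\alpha=-\Li_{3/2}(-b)-2\sqrt{2\pi}\,s_b,\qquad
G=-\Li_{5/2}(-b)+\tfrac23\sqrt{2\pi}\,s_b^3 ,
\end{equation}
where $s_b=0$ on sheet I and $s_b=\sqrt{-2\ln(-b)}$ on sheet II. The parameter
$\alpha$ runs monotonically through $\mathbb R$ along the path. We write
$\Phi_\alpha$ for the corresponding functional (\ref{Phi}).

Below, positive constants $c,C,c_i,C_i$ depend only on $\delta$. Constants
implied by $O(\cdot)$ may also depend on $A$. None of them depends on the rule.

\begin{thm}\label{thm:univ}
{\em (Universal fluctuations)}
Assume (\ref{ass}). For every $A>0$, all $L\ge L_0(\delta,A)$ and all
$|\alpha|\le A$ the following hold.

\smallskip\noindent
{\em (a)} Almost surely $T_t/t$ tends to a constant $\kappa\in[c,C]$, and
\[
\lim_{t\to\infty}\frac{H_t}t=\frac\kappa L+O(L^{-2}),\qquad
\Delta=\frac{\sqrt\pi}{2}\,\frac{\sigma z_*^2\kappa}{\sqrt L}\bigl(1+O(L^{-1})\bigr).
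\]
{\em (b)} In intrinsic time,
\[
\lim_{\tau\to\infty}\frac1\tau\ln\bigl\langle e^{\alpha\eps H_{\vartheta_\tau}}\bigr\rangle
=\frac\eps L\bigl(G(\alpha)+O(L^{-1})\bigr).
\]
{\em (c)} In ordinary time, for some $\kappa_\alpha\in[c,C]$,
\[
\lim_{t\to\infty}\frac1t\ln\bigl\langle e^{\alpha\eps H_t}\bigr\rangle
=\frac\eps L\bigl(\kappa_\alpha G(\alpha)+O(L^{-1})\bigr).
\]
{\em (d)} For balanced rules $\kappa$ and $\kappa_\alpha$ are $1+O(L^{-1/4})$.
\end{thm}

\begin{remark}
The limit in (b) contains no free parameter. By (d), for balanced rules the same
limit holds in ordinary time. For $v_a=1$ and density $\rho$ one has
$z_*=1-\rho$ and $\sigma^{-2}=\rho(1-\rho)$, and the formulas become those of
\cite{DEM,DL}. The speed $\kappa$ of the intrinsic time does depend on the rule.
Without passing $j_a=V/L$, and evaluating (\ref{HT}) gives
$\kappa=m_3/m_2^2+O(L^{-1})$, where $m_k=L^{-1}\sum_av_a(v_a-z_*)^{-k}$. Since
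$m_1=1$, the ratio $m_3/m_2^2$ exceeds $1$ unless all rates are equal.
\end{remark}

\begin{proof}
For $g\in\mathcal U$ let $\|g\|$ be the least sum of absolute values of the
coefficients in a representation of $g$ by $1$, $1/z$ and the $\phi_a$. For a
functional let $\|\Xi\|$ be the largest of the numbers $|\Xi[1]|$ and
$|\Xi[\phi_a]|$.

\medskip\noindent
\emph{Step 1: expansion of $\Phi$.}
By (\ref{ass}) we have $\delta\le\sigma\le1/\delta$. In the disc
$|z-z_*|\le\delta/2$ the function $f$ is analytic, $|f'|\le2/\delta$ and
$|g|\le C\|g\|$. Hence $Z$ is analytic, with values in this disc, on a
neighbourhood of $0$ that depends only on $\delta$. In particular
$|H[g]|+|T[g]|\le C\|g\|$.

Let $W(u)=\im\int_{z_*}^{z(u)}g\,dz$, the integral being taken along $\Gamma$.
Since $(|z|-1/\delta)_+^L\le|P(z)|$ and $P_*\le\delta^{-L}$, we have
$|z(u)|\le2\delta^{-1}e^{u^2/2}$. The imaginary parts of $\ln z$ and
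$\ln(v_a-z)$ are bounded by $\pi$. Therefore $|W(u)|\le C\|g\|e^{u^2/2}$.
Combining this with Taylor's formula near $u=0$, we get for all $u\ge0$
\begin{equation}\label{W}
\Bigl|\sigma W(u)-H[g]\,u+T[g]\,\frac{u^3}3\Bigr|\le C\|g\|\,u^5e^{u^2/2}.
\end{equation}

By the symmetry of $\Gamma$ and an integration by parts, the first term of
(\ref{Phi}) equals
\begin{equation}\label{fermi}
\frac1\pi\int_0^\infty W'(u)\ln\bigl(1+be^{-Lu^2/2}\bigr)du
=\frac L\pi\int_0^\infty W(u)\,\frac{b\,u\,du}{b+e^{Lu^2/2}} .
\end{equation}
We insert (\ref{W}), set $u=s/\sqrt L$ and use
\begin{align*}
\sqrt{\frac2\pi}\int_0^\infty\frac{b\,s^2\,ds}{b+e^{s^2/2}}&=-\Li_{3/2}(-b),\\
\sqrt{\frac2\pi}\int_0^\infty\frac{b\,s^4\,ds}{b+e^{s^2/2}}&=-3\Li_{5/2}(-b).
\end{align*}
The error is $O(\|g\|L^{-5/2})$, uniformly for bounded $b\ge-1$. On sheet II we
have $z_\pm=Z(\pm y)$ with $y=s_b/\sqrt L$, so that
\[
\int_{z_-}^{z_+}g\,dz=\frac2\sigma\Bigl(H[g]\,y+T[g]\,\frac{y^3}3\Bigr)+O(\|g\|y^5).
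\]
Comparison with (\ref{G}) gives, on both sheets,
\begin{equation}\label{exp1}
\Bigl\|\Phi_\alpha-\eps\Bigl(\alpha H-\frac{G(\alpha)}L\,T\Bigr)\Bigr\|=O(L^{-5/2}).
\end{equation}
The same calculation with $e^{-nLu^2/2}$ in place of the logarithm gives, for
$n=1,2$,
\begin{equation}\label{exp2}
\mathcal R_n[g]=\eps\Bigl(\frac{H[g]}{n^{1/2}}-\frac{T[g]}{n^{3/2}L}
+O(\|g\|L^{-2})\Bigr).
\end{equation}

We also need the distant points $b=e^{Ls^2/2}$ of sheet I, with $0<s\le1$. There
$b/(b+e^{Lu^2/2})$ differs from the indicator of $u<s$ by at most
$e^{-L|u^2-s^2|/2}$. Hence (\ref{W}) and (\ref{fermi}) yield
\begin{equation}\label{exp3}
\Bigl|\frac{\pi\sigma}L\,\Phi[g]-\frac{s^3}3H[g]+\frac{s^5}{15}T[g]\Bigr|
\le C\|g\|\bigl(s^7+L^{-1}\bigr).
\end{equation}

\medskip\noindent
\emph{Step 2: bounds near the solvable curve.}
In Steps 2--4, $\Xi$ is any functional such that
\begin{equation}\label{near}
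\|\Xi-\alpha\eps H\|\le AL^{-3/2}\quad\text{for some }|\alpha|\le A .
\end{equation}
The displacement $X_a(t)$ of particle $a$ satisfies $|X_a/L-J_a|<1$. Each move
changes $\gamma\cdot X/L$ by at most $2\|\gamma\|_\infty/L$, and the total rate
of moves is at most $L/\delta$. Hence $|\Lambda(\gamma)|\le C$ for
$\|\gamma\|_\infty\le2$. By convexity $\|\nabla\Lambda(\gamma)\|_1\le2C$ for
$\|\gamma\|_\infty\le1$. So for large $L$
\begin{equation}\label{lip}
\|g^\Xi\|\le C_1,
\end{equation}
and $\lambda$ has Lipschitz constant $C_1$ on the unit ball.

Since $\lambda(\Phi_\alpha)=0$, (\ref{exp1}) now gives
$\lambda(\Xi)=O(L^{-3/2})$. The same bound holds for $\Xi\pm\eps H$. By
convexity $\pm\eps H[g^\Xi]\le\lambda(\Xi\pm\eps H)-\lambda(\Xi)$. Consequently
\begin{equation}\label{I}
H[g^\Xi]=O(L^{-1}),\qquad I:=\Xi[g^\Xi]-\lambda(\Xi)=O(L^{-3/2}).
\end{equation}

\medskip\noindent
\emph{Step 3: the intrinsic time advances.}
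We show that for large $L$
\begin{equation}\label{clock}
c\le T[g^\Xi]\le C .
\end{equation}
The upper bound follows from (\ref{lip}). For the lower bound take $\Phi$, $E$
and $F$ at $b=e^{Ls^2/2}$, and put $K=L/\delta$. By (\ref{exp3}) with $g=1$, we
have $c_1Ls^3\le E\le K$ if $s$ is small and then $L$ is large.

Let $R\le K$ be the total rate of hops in the present configuration. The
Cauchy--Schwarz inequality and $\Omega F=EF$ give
\[
\frac{\Omega\sqrt F}{\sqrt F}\le\sqrt{R(R+E)}-R\le\sqrt{K(K+E)}-K
\le\frac E2-\frac{E^2}{12K}.
\]
Exchanges do not change $\sqrt F$, so this bounds the growth rate of
$\langle\sqrt F\rangle$. Thus $\lambda(\Phi/2)\le-E^2/(12K)\le-c_2Ls^6$. On the
other hand, convexity gives
\[
\lambda(\Phi/2)\ge\lambda(\Xi)+(\Phi/2-\Xi)[g^\Xi]=\tfrac12\Phi[g^\Xi]-I .
\]
Combining these two bounds with (\ref{exp3}), (\ref{lip}) and (\ref{I}), we find
\[
s^5\,T[g^\Xi]\ge c_3s^6-C_3s^7-O(L^{-1}).
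\]
The gain is of order $s^6$, while the expansion (\ref{exp3}) has no term of that
order. Fixing a small $s\le c_3/(2C_3)$ that depends only on $\delta$, and then
taking $L$ large, proves (\ref{clock}).

\medskip\noindent
\emph{Step 4: balanced rules.}
We show that under (\ref{bal})
\begin{equation}\label{clock1}
T[g^\Xi]=1+O(L^{-1/4}).
\end{equation}
This is a Dirichlet form argument of the kind used for hydrodynamic limits
\cite{KL}. For a vector $\theta\in\mathbb R^N$ let $\theta(x)=\theta_a$ if
particle $a$ is at $x$, and $\theta(x)=0$ if $x$ is empty. Then
$r_x(\eta)-r_x(\eta^x)=v(x)-v(x+1)$ for every bond, so
\begin{equation}\label{double}
\sum_xr_x(\eta)=\sum_xr_x(\eta^x).
\end{equation}
Thus the uniform measure is stationary. As
$r_x(\eta)+r_x(\eta^x)\ge\delta$ whenever $\eta^x\ne\eta$, all configurations
form a single class.

Let $\mu$ be the stationary law of the chain tilted by $\Xi$. Put
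$\nu=\mu(\eta)r_x(\eta)$ and $\tilde\nu=\mu(\eta)\tilde r_x(\eta)$. By
stationarity, the increments of any function of $\eta$ sum to zero against
$\tilde\nu$. Therefore (\ref{doob}) gives
\[
I=\gamma\cdot j-\Lambda(\gamma)
=\sum_{\eta,x}\Bigl(\tilde\nu\ln\frac{\tilde\nu}\nu-\tilde\nu+\nu\Bigr).
\]
Each term is at least $(\sqrt{\tilde\nu}-\sqrt\nu)^2$. Hence
\begin{equation}\label{flow}
\sum_{\eta,x}|\tilde\nu-\nu|\le I+2\sqrt{IL/\delta}=O(L^{-1/4}).
\end{equation}
Each term is also at least $\tilde\nu y-\nu(e^y-1)$ for any real $y$. Choosing
$e^{2y}=\mu(\eta^x)/\mu(\eta)$ and using (\ref{double}), we get
\[
I\ge\frac12\sum_{\eta,x}r_x(\eta)\bigl(\sqrt{\mu(\eta^x)}-\sqrt{\mu(\eta)}\bigr)^2
\ge\frac\delta4\sum_{\eta,x}\bigl(\sqrt{\mu(\eta^x)}-\sqrt{\mu(\eta)}\bigr)^2 .
\]
A transposition of any two sites is a product of nearest-neighbour
transpositions in which each bond occurs at most twice. So the image $\mu'$ of
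$\mu$ under it satisfies
\begin{equation}\label{transp}
\|\mu'-\mu\|_1\le2\|\sqrt{\mu'}-\sqrt\mu\|_2\le8\sqrt{IL/\delta}=O(L^{-1/4}).
\end{equation}

Now let $\|\theta\|_\infty\le1$ and $\bar v=L^{-1}\sum_av_a$. Since $j_a$ is the
velocity of particle $a$ divided by $L$,
\begin{align*}
\theta\cdot j&=\frac1L\sum_{\eta,x}\tilde\nu\,\bigl(\theta(x)-\theta(x+1)\bigr)\\
&=\frac1{2L}\sum_x\bigl\langle(v(x)-v(x+1))(\theta(x)-\theta(x+1))\bigr\rangle_\mu
+O(L^{-1/4})\\
&=\frac1{2L(L-1)}\sum_{x\ne x'}\bigl\langle(v(x)-v(x'))(\theta(x)-\theta(x'))\bigr\rangle_\mu
+O(L^{-1/4})\\
&=\frac1L\sum_a\theta_a(v_a-\bar v)+O(L^{-1/4}).
\end{align*}
In the second line we used (\ref{flow}) and then symmetrized under
$\eta\to\eta^x$ by (\ref{transp}). In the third line we used (\ref{transp}) for
the sites $x+1$ and $x'$. The resulting double sum is the same for all
configurations.

It follows that $\|g^\Xi-g^*\|=O(L^{-1/4})$, where
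\[
g^*(z)=\frac1L\sum_a(v_a-\bar v)\phi_a(z)-1=(\bar v-z)f'(z).
\]
By the definition of $Z$ we have $g^*(Z(y))Z'(y)=(Z(y)-\bar v)y$. So $T[g^*]=1$,
which proves (\ref{clock1}).

\medskip\noindent
\emph{Step 5: conclusion.}
By the ergodic theorem $T_t/t\to\kappa=T[g^0]$ and $H_t/t\to H[g^0]$. By
(\ref{clock}), $\kappa\in[c,C]$. The sum rule reads $\mathcal R_1[g^0]=0$, so
(\ref{exp2}) gives $H[g^0]=\kappa/L+O(L^{-2})$. Using (\ref{exp2}) again,
\[
\mathcal R_2[g^0]=\frac{\eps\kappa}{2^{3/2}L}\bigl(1+O(L^{-1})\bigr),\qquad
\mathcal R_1[1/z]=\frac\eps{z_*}\bigl(1+O(L^{-1})\bigr).
\]
Inserting these in (\ref{Delta}) proves (a).

Let $\Xi_\beta=\eps(\alpha H-\beta T/L)$ with $|\beta|\le|G(\alpha)|+1$. After
enlarging $A$, the whole segment from $\Phi_\alpha$ to $\Xi_\beta$ satisfies
(\ref{near}). Since $\lambda(\Phi_\alpha)=0$, the mean value theorem and
(\ref{exp1}) give a point $\Xi$ of this segment with
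\begin{equation}\label{mvt}
\lambda(\Xi_\beta)=(\Xi_\beta-\Phi_\alpha)[g^\Xi]
=\frac\eps L\Bigl(\bigl(G(\alpha)-\beta\bigr)T[g^\Xi]+O(L^{-1})\Bigr).
\end{equation}
For $\beta=0$ this is (c), with $\kappa_\alpha=T[g^\Xi]$. Part (d) follows from
(\ref{clock1}).

By (\ref{clock}) and (\ref{mvt}) there is a $\beta=G(\alpha)+O(L^{-1})$ with
$\lambda(\Xi_\beta)=0$. By (\ref{clock}) again, $T_t\to\infty$ almost surely both
for the original chain and for the chain tilted by $\Xi_\beta$. So
$\vartheta_\tau$ is finite for both, and the density of the tilted law has mean
$1$ at that time:
\[
\Bigl\langle\exp\Bigl(\alpha\eps H_{\vartheta_\tau}
-\frac{\beta\eps}L\,T_{\vartheta_\tau}\Bigr)\,
\frac{\chi(\eta_{\vartheta_\tau})}{\chi(\eta_0)}\Bigr\rangle=1 .
\]
For fixed $L$, both $\ln\chi$ and the overshoot $T_{\vartheta_\tau}-\tau$ are
bounded. The limit in (b) therefore exists and equals $\beta\eps/L$.
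\end{proof}

\section{Final remarks}

The Bethe ansatz is used here in models which it need not diagonalize. It gives
the function $\Lambda$ of $N$ variables along only one curve. That curve is
common to all passing rules, and it suffices to determine the scaling form of
the fluctuations of one combination of the currents.

This has a heuristic reading in nonlinear fluctuating hydrodynamics
\cite{Spohn}. For large $L$ the sum rule becomes
$\sum_aj_av_a/(v_a-z_*)=z_*$. If the stationary currents are smooth functions of
the densities, then this relation and (\ref{zstar}) make $z_*$ a Riemann
invariant for every rule, and $H_t$ the current of the corresponding normal
mode. The bound $\kappa\ge c$ is then the statement that passing cannot switch
off the KPZ nonlinearity of this mode.

Theorem~\ref{thm:univ} takes the long-time limit before the limit of a large
ring. It does not treat times of order $L^{3/2}$, the remaining modes, or the
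jammed phase, in which (\ref{ass}) fails. Since (\ref{eigen}) holds for every
choice of $N$ roots, the excited Bethe states may give access to the first of
these problems. Another question is which rules, besides the balanced ones,
satisfy $\kappa_\alpha-\kappa\to0$, so that the intrinsic time can be replaced
by $\kappa t$.

\end{document}
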